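# Streaming Sparse Principal Component Analysis with Sublinear Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streaming methods for sparse principal component analysis keep at least one number per variable, and the cost of using less memory has remained unknown. We determine this cost, up to logarithmic factors, for sub-Gaussian data whose irrelevant variables are standardized and uncorrelated. With dimension $d$, relative eigengap $\theta$, sparsity $2\le k\le\theta\sqrt d$ and memory $B$ between about $k$ and about $d$ bits, the optimal one-pass sample size is
$$
\min\left\{\frac{d^2}{\theta^2B},\ \frac{k^4d^2}{\theta^6B^2}\right\}.
$$
The upper bound adapts recurrent variable selection, originally designed for regression with expanding observables. The lower bound is unconditional. As memory approaches $d$, it requires about $\min(k^4,d)$ observations, although about $k^2$ suffice offline in polynomial time. For general covariance matrices with a constant eigengap and memory above about $k^2$, our bounds differ by a factor of $k$, apart from logarithms. We also determine the one-pass trade-off for finding a correlated pair of binary variables at every correlation level.

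## 1 Introduction

Sparse principal component analysis (PCA) is a standard tool for summarizing high-dimensional data by a few variables (Johnstone and Lu, 2009). When observations arrive as a stream, storage becomes as important as sample size. For example, a device monitoring a large sensor network may need to find a small group of sensors that move together, without room for even one statistic per sensor. Variables in such applications are commonly standardized, so their variances give no indication of which ones matter. In this work, we study how many observations are needed to recover a sparse principal component under a given memory budget.

### 1.1 Related work

Offline sparse PCA is well understood. For a constant eigengap, about $k\log d$ observations suffice statistically (Vu and Lei, 2012), and about $k^2\log d$ suffice in polynomial time (Vu et al., 2013). Berthet and Rigollet (2013) related this gap to the planted clique conjecture. Kumar et al. (2026) attained the quadratic dependence on $k$ for general covariance matrices by restarting the truncated power method of Yuan and Zhang (2013).

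Several methods use memory linear in $d$. Diagonal thresholding (Johnstone and Lu, 2009) requires informative variances, and the method of Yang and Xu (2015) requires a warm start. Kumar and Sarkar (2024) asked for a one-pass method with linear memory and update time that needs neither. Their solution requires a sample size exceeding the effective rank, which can be of order $d$.

Lower bounds are more limited. Shamir (2014) considered two-sparse components. Dagan and Shamir (2018) proved that finding a pair with correlation $\rho$ requires $nB\gtrsim d^2/\rho^2$, up to logarithms, when $\rho$ is polynomially small in $d$. Garg et al. (2026) highlighted the distance between the $\Omega(d)$ memory of existing algorithms and the roughly $k$ words needed to hold the answer. They proved $nB\gtrsim d^{0.99}/k$ for detection in the Gaussian spiked model. These last two bounds extend to several passes, but neither gives a nontrivial sample bound at nearly linear memory when the eigengap is constant or inverse polylogarithmic.

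Our starting point is a different problem. Yang and Yao (2026) studied regression in which features become observable in batches. Their RAVAS procedure carries a small selected model from one batch to the next. Within a batch, it first stores raw observations, then keeps low-dimensional sufficient statistics, and prunes the model by soft and hard selection. We impose such a schedule deliberately, in order to save memory.

### 1.2 Sublinear-memory regime and challenges

Let $x_1,\ldots,x_n\in\mathbb R^d$ be i.i.d. with mean zero and covariance $\Sigma$, whose leading unit eigenvector $v$ is $k$-sparse. A *$B$-bit algorithm* updates a state
$$
M_t=F_t(M_{t-1},x_t)\in\{0,1\}^B
$$
and computes a unit vector $\widehat v$ from $M_n$. It *succeeds* if $1-\langle\widehat v,v\rangle^2\le1/10$. Our lower bounds allow arbitrary maps $F_t$ and free access to a random tape. Our algorithms run in polynomial time and use only fresh random bits.

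This regime presents three challenges. First, no single variable need reveal that it is relevant, so an algorithm must search among correlations that it cannot all store. Second, the iterates of the power method do not fit in memory. Third, a stored observation carries a little information about very many pairs of variables. A sharp lower bound must show that this diffuse information cannot accumulate as the memory is overwritten.

### 1.3 Our contributions

Write
$$
n_*=\min\left\{\frac{d^2}{\theta^2B},\ \frac{k^4d^2}{\theta^6B^2}\right\}.\tag{1}
$$

To address the first two challenges, we expose variables in batches and carry only selected coordinates between batches. The two terms of (1) correspond to the two forms of storage in RAVAS: sufficient statistics and raw observations. When irrelevant variables are standardized and uncorrelated, our procedure uses $n_*$ observations up to logarithms. For general covariance matrices, it loses a factor $k\theta^{-4}$ and needs no warm start or effective-rank condition.

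For the third challenge, we prove that $n_*$ observations are necessary up to logarithms. The proof controls the likelihood ratio of the memory state on every dyadic time interval. Its main step bounds the fraction of candidate components for which $B$ bits can hold noticeable evidence.

Section 2 presents the procedure, and Section 3 states the assumptions and results. Section 4 discusses what remains open. All proofs are in the Supplementary Material below.

***Notations.*** Let $L=\log(d/\theta)$. The letters $C,c$ denote positive absolute constants that may change between occurrences, and $d$ is assumed larger than an absolute constant. A *word* is $O(L)$ bits. Let $\mathcal D$ be the set of powers of two in $[1,k]$, so that $|\mathcal D|\le2L$. For $T\subset[d]$, write $z^T=\prod_{i\in T}z_i$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable.

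## 2 Recurrent Selection of Principal Components

### 2.1 Cycles and their storage

Put $m=\lfloor B/(CL)\rfloor$, with $C$ large enough to accommodate the $O(m)$ words used below.

A *cycle* with tolerance $\zeta$ takes a group of $a$ unit vectors $w$ and exposes a batch of $g$ coordinates $j$. It reads $h=\lceil CL/\zeta^2\rceil$ fresh observations and estimates each $(\Sigma w)_j$ by the average of $\langle w,x_t\rangle x_{tj}$. It can store either the $ag$ running sums or the $(a+g)h$ raw values $\langle w,x_t\rangle$ and $x_{tj}$.

A *scan* compares $N$ vectors with $N'$ coordinates through successive cycles, using one of the two forms of storage.

- With running sums, take $g=\min(m,N')$ and $a=\lfloor m/g\rfloor$. There are $O(1+NN'/m)$ cycles.
- With raw values, available when $h\le m$, take $a=g=\lfloor m/h\rfloor$. There are $O\{(1+Nh/m)(1+N'h/m)\}$ cycles.

If $NN'$, $Nh$ and $N'h$ are all at least $m$, the better choice uses
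$$
O\left(NN'\min\{h/m,\ h^3/m^2\}\right)\tag{2}
$$
observations.

### 2.2 The three-stage procedure

For each scale $s\in\mathcal D$, let $N_s=\lceil4L^2d/s\rceil$ and perform the following stages.

1. ***Initial stage.*** In the *unscreened* version, the seeds are $N_s$ independent uniform coordinates, generated one group at a time.

   In the *screened* version, do the following for each $r\in\mathcal D$. Draw $N_s$ uniform coordinates $i$ and scan the vectors $e_i$ against $\lceil2Ld/r\rceil$ uniform coordinates $j$, drawn afresh for each group. Use tolerance $\zeta_{s,r}=\theta/(8L\sqrt{sr})$. Retain $i$ as a seed if some estimate of $\Sigma_{ij}$ differs from $\mathbf 1\{i=j\}$ by more than $2\zeta_{s,r}$.

2. ***Soft selection.*** From each seed $i$, start at $w=e_i$ and perform $\lceil8L/\theta\rceil$ sweeps. A sweep scans all $d$ coordinates with tolerance $\zeta_s=\theta^{3/2}/(700\sqrt{ksL})$. After each batch, it converts the estimate $\widehat c_j$ of $(\Sigma w)_j$ to
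$$
y_j=\operatorname{sign}(\widehat c_j)(|\widehat c_j|-2\zeta_s)_+\tag{3}
$$
and forgets every coordinate with $y_j=0$. At the end of the sweep, $w$ is replaced by $y/\|y\|$, or discarded if $y=0$.

   The screened version processes one seed at a time with running sums. The unscreened version processes one group at a time with the better form of storage.

3. ***Hard selection.*** For each final vector $w$, estimate $w^\top\Sigma w$ to tolerance $\theta/50$ from $O(L/\theta^2)$ fresh observations. Keep only the vector with the largest estimate so far.

The vector kept after all scales is $\widehat v$.

*Remark.* Restarting a sparsified power iteration from coordinate vectors is the approach of Kumar et al. (2026), and our analysis of a sweep follows Hardt and Price (2014). Our additions are the sampling and screening of seeds and the schedule that fits the iteration into $B$ bits.

## 3 Theoretical Analysis

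We first give the basic conditions, then the structural condition under which our bounds match.

### 3.1 Basic regularity conditions

**Assumption 1** (Sub-Gaussian observations). For all $u\in\mathbb R^d$, $E\exp\langle u,x_t\rangle\le\exp(2\|u\|^2)$.

**Assumption 2** (Sparsity and eigengap). The two largest eigenvalues of $\Sigma$ satisfy $\lambda_1\ge1$ and $\lambda_2\le(1-\theta)\lambda_1$, and $v$ has at most $k$ nonzero entries. The parameters $0<\theta\le1/2$ and $2\le k\le d/2$ are known.

Assumption 1 implies $\lambda_1\le4$. These are the usual conditions for sparse PCA, with the scale fixed. Neither restricts the smallest nonzero entry of $v$.

### 3.2 Uncorrelated irrelevant variables

**Assumption 3** (Localized correlation). There is a set $S$ with $|S|\le k$ such that $\Sigma-I$ vanishes outside $S\times S$.

The covariance within $S$ is otherwise arbitrary.

**Example 1** (Spiked covariance). The law $N(0,I+2\theta vv^\top)$ satisfies all three assumptions.

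**Example 2** (Standardized binary factor model). Let $z\in\{0,\pm1\}^d$ have $k$ nonzero entries, and let $\beta^2=2\theta/(k-1)$. Draw a uniform sign $\chi$, then independent signs $\xi_i$ with means $\beta\chi z_i$. Call the resulting law $P_z$.

Every variance equals one, and the off-diagonal covariances are $\beta^2z_iz_j$. Thus $v=z/\sqrt k$, $\lambda_1=1+2\theta$ and $\lambda_2=1$. Since $\beta^2k\le2$, Hoeffding's lemma gives
$$
E e^{\langle u,\xi\rangle}\le e^{\|u\|^2/2}\cosh(\beta\langle u,z\rangle)\le e^{2\|u\|^2}.
$$
All three assumptions therefore hold.

### 3.3 Main results: sample size, memory and optimality

**Theorem 1.** *Suppose Assumptions 1–3 hold, $k\le\theta\sqrt d$ and $kL^C\le B\le d$. The screened procedure uses $B$ bits and at most $L^Cn_*$ observations, and succeeds with probability at least $1-1/d$.*

Recovery is thus possible with little more memory than the answer occupies. Our next result removes Assumption 3.

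**Theorem 2.** *Suppose Assumptions 1–2 hold and $k^2\theta^{-3}L^C\le B\le d$. The unscreened procedure uses $B$ bits and at most $L^Ck\theta^{-4}n_*$ observations, and succeeds with probability at least $1-1/d$.*

For a constant eigengap and $B=d$, Theorem 2 uses $k^5L^C$ observations, whatever the effective rank. This improves on the worst-case sample requirement of Kumar and Sarkar (2024) when $k^5L^C\ll d$, although we do not retain their linear update time.

We now show that Theorem 1 cannot be improved by more than logarithmic factors.

**Theorem 3.** *Let $0<\theta\le1/2$, $2\le k\le d/2$, $B\ge1$ and $\theta B\le d/L^{12}$. If a $B$-bit algorithm succeeds with probability at least $9/10$ for every law satisfying Assumptions 1–3, then*
$$
n\ge n_*/L^{41}.
$$

Theorems 1 and 3 determine the sample complexity up to logarithms for $k\le\theta\sqrt d$ and $kL^C\le B\le d/L^{12}$. It decreases as $1/B$ until $B$ reaches $(k/\theta)^4$, and as $1/B^2$ afterwards.

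Theorem 3 also covers $B=d\operatorname{polylog}d$ if $\theta$ is a suitable inverse polylogarithm. It then requires $\min(k^4,d)/\operatorname{polylog}d$ observations. Hence nearly linear memory cannot match offline polynomial-time methods, even with unlimited computation.

Finally, we consider the two-sparse problem without an upper restriction on memory.

**Theorem 4.** *Let the observations have density $1+\rho\xi_i\xi_j$ with respect to the uniform law on $\{\pm1\}^d$, where $0<\rho\le1$ and the pair $i\ne j$ is unknown. Put $L=\log(2d/\rho)$. For every $B\ge CL$, the optimal sample size for identifying the pair with probability $9/10$ is, within a factor $L^C$,*
$$
\frac1{\rho^2}\left[1+\min\left\{\frac{d^2}{B},\ \frac{d^2}{\rho^4B^2}\right\}\right].
$$

For one pass, the rate of Dagan and Shamir (2018) therefore persists up to $B\approx\rho^{-4}$. Beyond that point, storing raw observations is optimal.

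## 4 Discussion

We have determined the one-pass memory–sample trade-off for sparse PCA with localized correlation. The two forms of storage used in recurrent variable selection are each optimal in part of the range.

Several questions remain. For general covariance matrices, Theorems 2 and 3 leave a factor $k\theta^{-4}$. Our hard distributions are binary, so Theorem 3 is a minimax statement for the sub-Gaussian class. It does not apply to Example 1 alone, where variances are informative. We also leave open the effect of several passes, and of superlinear memory at a constant eigengap.

## SUPPLEMENTARY MATERIAL

### S1 Proofs of Theorems 1 and 2

**Accuracy of the estimates.** Under Assumption 1, a product of two unit projections is sub-exponential with bounded norm. Each cycle uses fresh data, and the procedure makes at most $e^{10L}$ estimates. By Bernstein's inequality and a union bound, all estimates are within half their tolerances with probability at least $1-e^{-3L}$.

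Stored numbers are rounded to multiples of $e^{-CL}$ and clipped at $\pm e^{CL}$. Outside another event of probability $e^{-3L}$, this changes each estimate by less than half its tolerance. An iterate is stored through its selected indices and their rounded estimates. We work on the event that all tolerances are met. The procedure halts if it would exceed its memory budget.

**Lemma 1.** *Let $w$ be a unit vector at angle $\phi<\pi/2$ from the line spanned by $v$. Obtain $y$ from (3) with tolerance $\zeta$. Suppose $0<\tau\le1$ and*
$$
\eta:=3\zeta\sqrt k\le(\theta/8)\min\{\cos\phi,\tau/2\}.
$$
*Then the corresponding angle $\phi'$ of $y$ satisfies $\tan\phi'\le\max\{(1-\theta/2)\tan\phi,\tau\}$.*

*Proof.* Choose the sign of $v$ so that $\langle w,v\rangle=\cos\phi$. Soft thresholding gives $|y_j|\le|(\Sigma w)_j|$ and $|y_j-(\Sigma w)_j|\le3\zeta$.

Let $\widetilde y$ equal $\Sigma w$ on the support of $v$ and equal $y$ elsewhere. Then $\langle\widetilde y,v\rangle=\lambda_1\cos\phi$, $\|y-\widetilde y\|\le\lambda_1\eta$, and
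$$
\|\widetilde y-\lambda_1\cos\phi\,v\|\le\|\Sigma w-\lambda_1\cos\phi\,v\|\le(1-\theta)\lambda_1\sin\phi.
$$
The ratio $\eta/\cos\phi$ is at most $\theta/8$. It is also at most $\theta\tau(1+\tan\phi)/16\le(\theta/8)\max(\tau,\tan\phi)$. Hence
$$
\tan\phi'\le\frac{(1-\theta)\tan\phi+(\theta/8)\max(\tau,\tan\phi)}{1-\theta/8},
$$
which implies the claim. ∎

**A good seed suffices.** If a $k$-sparse vector $u$ is sorted by magnitude, then $\|u\|^2\le\sum_{s\in\mathcal D}s\,u_{(s)}^2$. Consequently,
$$
\text{for some }s\in\mathcal D,\text{ at least }s\text{ entries satisfy }|u_i|\ge\|u\|/\sqrt{2sL}.\tag{4}
$$
Fix such an $s$ for $v$, and call these coordinates *heavy*.

Starting from a heavy seed at scale $s$, Lemma 1 applies at every sweep with $\tau=\sqrt\theta/10$, because its conclusion preserves $\cos\phi\ge1/\sqrt{2sL}$. The final vector has $\tan\phi\le\tau$, so its variance is at least $\lambda_1(1-\theta/100)$. Hard selection gives
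$$
\lambda_1(1-\theta/20)\le\widehat v^\top\Sigma\widehat v\le\lambda_1\{1-\theta(1-\langle\widehat v,v\rangle^2)\}.
$$
Thus the procedure succeeds. Hard selection uses fewer observations than soft selection.

**Proof of Theorem 2.** The $N_s$ draws miss all heavy coordinates with probability at most $e^{-4L^2}$.

It remains to count resources at an arbitrary scale $s$. A coordinate survives (3) only if $|(\Sigma w)_j|>\zeta_s$. Every iterate therefore has at most $16/\zeta_s^2\le h$ nonzero entries, where $h=O(ksL^2/\theta^3)$ is at most $m$. A group occupies $O(m)$ words under either form of storage.

Since $m\le d$, formula (2) applies with $N=N_s$ and $N'=d$. Including all sweeps, the cost at scale $s$ is at most
$$
L^C\min\left\{\frac{kd^2}{\theta^4m},\ \frac{k^3s^2d^2}{\theta^{10}m^2}\right\}\le L^Ck\theta^{-4}n_*.
$$
Summing over scales finishes the proof. ∎

**Proof of Theorem 1.** Assumption 3 gives $\lambda_2\ge1$, so $\lambda_1\ge1+\theta$. For a heavy coordinate $i$, the vector $(\Sigma-I)e_i$ is $k$-sparse and has norm at least $(\lambda_1-1)|v_i|\ge\theta/\sqrt{2sL}$. By (4), for some $r\in\mathcal D$ it has $r$ entries of magnitude at least $4\zeta_{s,r}$.

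One value of $r$ serves at least $s/(2L)$ heavy coordinates. With probability at least $1-2e^{-2L}$, the scan draws one of them together with one of its large entries. That coordinate becomes a seed.

Now consider an arbitrary pair $(s,r)$. Only members of $S$ can pass screening, and all subsequent iterates are supported on $S$. Seeds and iterates thus take $O(k)$ words.

For the screening scan, $h=O(L^3sr/\theta^2)$. The conditions of (2) hold because $m\le d$ and $sr\le k^2\le d$. Its cost is at most
$$
L^C\min\left\{\frac{d^2}{\theta^2m},\ \frac{(sr)^2d^2}{\theta^6m^2}\right\}\le L^Cn_*.
$$
By a Chernoff bound, at most $CL^2k/s$ of the $N_s$ draws lie in $S$, except with probability $e^{-L^2}$. Their sweeps use at most $L^Ck^2d/(\theta^4m)$ observations. This is at most $L^Cn_*$, since $k^2\le\theta^2d$ and $m\le d$. Sum the costs and failure probabilities over $(s,r)$. ∎

### S2 Setting and tools for the lower bound

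Let $\pi$ be the uniform law on vectors $z\in\{0,\pm1\}^d$ with $k$ nonzero entries. Write $S=S(z)$ for the support and $p=k/d$. Then $\pi(T\subset S)\le p^{|T|}$.

Let $P_0$ be uniform on $\{\pm1\}^d$. The law $P_z$ of Example 2 has density
$$
\varphi_z(\xi)=\sum_{|T|\text{ even}}\beta^{|T|}z^T\xi^T
$$
with respect to $P_0$. Define
$$
\gamma=\beta^4p^2B(1+\beta^8B).
$$

Throughout S2–S4, $n$ is a power of two, and $\Lambda$ is a sufficiently large integer with $2^\Lambda\ge nd$ and $B\ge\Lambda$. We assume $\beta^2k\le2$ and
$$
n\gamma\le\Lambda^{-30},\qquad \beta^4p^2dB\le\Lambda^{-10},\tag{5}
$$
$$
\text{either }k=2,\quad\text{or }k\ge\Lambda^2\text{ and }\beta^2pB\le\Lambda^{-10}.\tag{6}
$$
Put $\omega=4^{-\Lambda}$, $q=4B$, $\kappa=2\Lambda\beta^2p$ and $\delta=1/(3\Lambda)$.

**Proposition 1.** *For every deterministic $B$-bit algorithm and all sets of states $G_z$,*
$$
E_\pi P_z(M_n\in G_z)\le2E_\pi P_0(M_n\in G_z)+C/\Lambda+C/d.
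$$

We use the hypercontractive inequalities on the uniform cube (O'Donnell, 2014, Chapters 9–10). For $G=\sum_Tg_T\xi^T$, $r\ge2$ and $0<\varrho\le1$,
$$
\|G\|_r^2\le\sum_T(r-1)^{|T|}g_T^2,\qquad \sum_T\varrho^{|T|}g_T^2\le\|G\|_{1+\varrho}^2.\tag{7}
$$
Below, $E_{t-1}$ denotes conditional expectation given the past.

**Lemma 2.** *If martingale differences $Y_1,\ldots,Y_\ell$ satisfy $E_{t-1}|Y_t|^r\le(r\sigma)^r$ for all integers $2\le r\le q$, then $\|\sum_tY_t\|_q\le C\sigma(\sqrt{\ell q}+q)$.*

*Proof.* Suppose a partial sum $W$ has $\|W\|_q\le A$, where $A\ge2eq\sigma$, and let $Y$ be the next difference. The linear term in the binomial expansion vanishes, so
$$
E(W+Y)^q\le A^q\Big\{1+\sum_{r\ge2}(eq\sigma/A)^r\Big\}\le A^q\{1+2(eq\sigma/A)^2\}.
$$
Hence $\|W+Y\|_q^2\le A^2+4e^2q\sigma^2$. Iterate from $A=2eq\sigma$. ∎

The next lemma is a version of the density-restoring partition of Göös et al. (2017).

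**Lemma 3.** *Every set $A$ of vectors $z$ has a subset $A'$ with $\pi(A\setminus A')\le2\omega$ that is empty or can be partitioned into pieces $A_\alpha$, with associated sets $J_\alpha\subset[d]$, as follows. Write $\nu=\pi(\cdot\mid A')$ and $\nu_\alpha=\pi(\cdot\mid A_\alpha)$.*

*(a) Members of $A'$ with the same support lie in the same piece. On $A_\alpha$ we have $J_\alpha\subset S$, with equality if $k=2$. Moreover, $|J_\alpha|\le2\Lambda$ and $(1+\beta)^{|J_\alpha|}\le e^3$.*

*(b) If $T\cap J_\alpha=\emptyset$, then $\nu_\alpha(T\subset S)\le(2p)^{|T|}$.*

*(c) For any function $\psi$ with $|\psi|\le1$, the numbers $c_S(T)=E_\nu[\psi(z)z^T\mid S]$ satisfy $\sum_T\Lambda^{-|T|}c_S(T)^2\le16$.*

*Proof.* Remove every support for which $A$ contains less than an $\omega$ fraction of the sign patterns. This removes mass at most $\omega$. For a remaining support, the conditional law of the signs has density $D\le1/\omega$. By (7),
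$$
\sum_T\Lambda^{-|T|}c_S(T)^2\le\|\psi D\|_{1+1/\Lambda}^2\le\omega^{-2/(\Lambda+1)}\le16.
$$

If $k=2$, make each remaining support a piece. Otherwise, while the unassigned set $R$ has mass at least $\omega$, choose $J$ to maximize
$$
(2p)^{-|J|}\pi(R\cap\{J\subset S\}),
$$
and make $R\cap\{J\subset S\}$ a piece. Discard the final remainder. Maximality gives (b). The maximum lies between $\omega$ and $2^{-|J|}$, so $|J|\le2\Lambda$. Finally, $\beta^2k\le2$ and (6) give $\beta|J|\le3$ in both cases. ∎

We call the coordinates in $J_\alpha$ *pinned*. If $k\ne2$, then $q\kappa\le1$ by (6). Cauchy–Schwarz and (b) give
$$
(E_{\nu_\alpha}[\psi z^T])^2\le(2p)^{|T|}E_{\nu_\alpha}c_S(T)^2\qquad(T\cap J_\alpha=\emptyset).
$$
Combining this with (c) and (7), any family $\mathcal A$ of sets disjoint from $J_\alpha$, each of size at least $j_0$, satisfies
$$
\Big\|\sum_{T\in\mathcal A}\beta^{|T|}E_{\nu_\alpha}[\psi z^T]\xi^T\Big\|_r\le4(r\kappa)^{j_0/2},\qquad2\le r\le q.\tag{8}
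$$

The last tool is a martingale version of a restricted isometry upper bound (Rudelson and Vershynin, 2008). Its proof combines the sampling and level-set argument of Bourgain (2014) with a change of measure as in Langford et al. (2001).

**Lemma 4.** *Let $\mu_0$ be a probability measure on a finite set $\mathcal Y$. For each $y\in\mathcal Y$, let $u_t(y)\in[-1,1]$ be adapted, with $1\le t\le\ell\le2^\Lambda$. Fix $H\ge\Lambda$. With probability at least $1-\omega^2$, simultaneously for every probability measure $\mu$ with $\mathrm{KL}(\mu\|\mu_0)\le H$, the averages $U_t=\sum_y\mu(y)u_t(y)$ satisfy*
$$
\sum_tU_t^2\le C\Lambda\Big(\sum_tE_{t-1}U_t^2+\Lambda H\Big).
$$

*Proof.* Fix $\tau\in\{1,1/2,\ldots,2^{-\Lambda}\}$ and let $r=\lceil64\Lambda/\tau^2\rceil$. For $\mathbf y\in\mathcal Y^r$, let $I_t(\mathbf y)$ indicate the event $|r^{-1}\sum_iu_t(y_i)|\ge\tau/2$.

The variable $\exp\sum_t(I_t-2E_{t-1}I_t)$ has expectation at most one. With probability at least $1-\omega^3$, its average over $\mathbf y\sim\mu_0^{\otimes r}$ is therefore at most $\omega^{-3}$. On this event, the inequality $E_\mu F\le\mathrm{KL}(\mu\|\mu_0)+\log E_{\mu_0}e^F$, applied to the product measures, gives for all admissible $\mu$
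$$
\sum_tE_{\mu^{\otimes r}}I_t\le2\sum_tE_{t-1}E_{\mu^{\otimes r}}I_t+rH+5\Lambda.
$$
By Hoeffding's inequality, the sampled average differs from $U_t$ by $\tau/4$ or more with probability at most $2e^{-2\Lambda}\le1/(2\ell)$. Thus
$$
\tfrac12\mathbf 1\{|U_t|\ge\tau\}\le E_{\mu^{\otimes r}}I_t\le16U_t^2/\tau^2+1/\ell.
$$
It follows that
$$
\tau^2\#\{t:|U_t|\ge\tau\}\le64\sum_tE_{t-1}U_t^2+C\Lambda H.
$$
Take a union bound over $\tau$ and use $\sum_tU_t^2\le1+4\sum_\tau\tau^2\#\{t:|U_t|\ge\tau\}$. ∎

### S3 Evidence retained from one interval

**Lemma 5.** *Let $\xi_1,\ldots,\xi_\ell$ be i.i.d. from $P_0$, with $\ell\le n$, and let $M$ be a function of them with at most $2^B$ values. Let $w_t(z)\in[0,1]$ depend only on $z,\xi_1,\ldots,\xi_{t-1}$. Define*
$$
f(z,b)=E_0\Big[\sum_{t=1}^\ell w_t(z)\{\varphi_z(\xi_t)-1\}\ \Big|\ M=b\Big].
$$
*For $z\sim\pi$ independent of the observations, the following hold.*

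*(i) $\Pr\{f(z,M)>\delta\}\le C\Lambda^{28}\ell\gamma+6\omega$.*

*(ii) The variable $R=E_0[\varphi_z(\xi_1)\mid M]$ satisfies $E[R\,\mathbf 1\{R>8e^3\}]\le C2^{-\Lambda}$.*

*Proof.* Call $b$ *probable* if $P_0(M=b)\ge2^{-q}$. The other values have total probability at most $\omega$. For probable $b$, Hölder's inequality gives
$$
|E_0[W\mid M=b]|\le2\|W\|_q.\tag{9}
$$

***Step 1: exceptional events.*** Let $W^*(z)$ be the maximum of $|\sum_tw_t(z)\xi_t^T|$ over $1\le|T|\le2\Lambda$. This is a maximum over at most $e^{C\Lambda^2}$ martingales with increments bounded by one. Hence $\|W^*(z)\|_{\Lambda^2}\le C\Lambda\sqrt\ell$. By Jensen's and Markov's inequalities,
$$
E_0[W^*(z)\mid M=b]\le C\Lambda\sqrt\ell\tag{10}
$$
outside a set of pairs $(z,b)$ of probability at most $\omega$.

Next, let $\mathcal Y$ consist of a null element and all triples $(z,T,j)$ with $j\in T$ and $|T|\le2\Lambda+1$. Set $u_t=0$ at the null element and
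$$
u_t(z,T,j)=w_t(z)z^T\xi_t^{T\setminus\{j\}}.
$$
Let $\mu_0$ put half its mass on the null element, and spread the rest as $\pi$ times the uniform law on pairs $(T,j)$. Let $\Omega$ be the event of Lemma 4 with $H=C\Lambda^2$. Except for values $b$ of total probability at most $\omega$, we have $P_0(\Omega^c\mid M=b)\le\omega$.

Fix a probable $b$ with this property. Apply Lemma 3 to
$$
A=\{z:f(z,b)>\delta\text{ and (10) holds}\},
$$
and put $\varepsilon=\pi(A')$. To prove (i), it suffices to show that $\varepsilon\ge\omega$ implies $\varepsilon\le C\Lambda^{28}\ell\gamma$.

Assume $\varepsilon\ge\omega$, and write $J(z)=J_\alpha$ on $A_\alpha$. Since $b$ is fixed, $\nu$ and $J(\cdot)$ are deterministic. We expand $E_\nu f(z,b)>\delta$ over nonempty even sets $T\subset S(z)$ and group the terms by $|T\setminus J(z)|$.

***Step 2: at least two unpinned coordinates.*** These terms are absent when $k=2$. Otherwise, let $Y_t$ be their sum at time $t$, averaged over $\nu$. It is a martingale difference under $P_0$.

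Condition on the past, and fix a piece and $T_1=T\cap J_\alpha$. Apply (8) with $j_0=2$ and $\psi=w_tz^{T_1}$. Summing over $T_1$ costs a factor $(1+\beta)^{|J_\alpha|}\le e^3$, so the conditional $L^r$ norm of $Y_t$ is at most $Cr\kappa$.

By Lemma 2, (9), (5) and (6), these terms contribute at most
$$
C\kappa(\sqrt{\ell B}+B)\le\delta/4.
$$

***Step 3: the remaining terms as a martingale.*** Call the interval *short* if $\ell\beta^4\le\Lambda^{-10}$, and *long* otherwise. In a short interval, (10) bounds the contribution of the sets $T\subset J(z)$ by
$$
C\Lambda^2\beta^2\cdot\Lambda\sqrt\ell\le\delta/4.
$$
Let $\mathcal T(z)$ contain the sets not yet handled. These have exactly one unpinned coordinate in the short case, and at most one in the long case.

Order the coordinates by decreasing $\nu_j=\nu\{j\in J(z)\}$, and let $r_j$ be the rank of $j$. Since $\sum_j\nu_j\le2\Lambda$, we have $r_j\nu_j\le2\Lambda$. Let $\mathcal T_j(z)$ consist of the members of $\mathcal T(z)$ whose last coordinate in this order is $j$. Define
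$$
X_{tj}=E_\nu\sum_{T\in\mathcal T_j(z)}\beta^{|T|}u_t(z,T,j),\qquad N=\sum_{t,j}X_{tj}\xi_{tj},\qquad V=\sum_{t,j}X_{tj}^2.
$$
The preceding bounds show that
$$
E_0[N\mid M=b]\ge\delta/2.\tag{11}
$$
Each $X_{tj}$ depends only on earlier observations and earlier coordinates of $\xi_t$. Therefore
$$
E_0\exp(\lambda N-\lambda^2V/2)\le1\qquad(\lambda>0).\tag{12}
$$

***Step 4: the quadratic variation.*** The family $\mathcal T(z)$ depends only on $S(z)$, and $\nu(T\subset S)\le p^{|T|}/\varepsilon$. Orthogonality, Cauchy–Schwarz and Lemma 3(c) with $\psi=w_t$ give
$$
\sum_jE_{t-1}X_{tj}^2\le\sum_{|T|\ge2}\frac{(\beta^2p)^{|T|}}{\varepsilon}E_\nu c_S(T)^2\le\frac{16\Lambda^2\beta^4p^2}{\varepsilon}.\tag{13}
$$
The last step uses $\Lambda\beta^2p\le1$ if $k\ne2$. If $k=2$, only $|T|=2$ occurs.

Now consider the total weight $m_j=E_\nu\sum_{T\in\mathcal T_j(z)}\beta^{|T|}$. There are three kinds of sets.

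- If $j$ is unpinned, Lemma 3(a,b) bounds their weight by $C\Lambda\beta^2p$.
- If $j$ is pinned and an earlier coordinate is unpinned, there are fewer than $r_j$ choices for that coordinate. Their weight is at most $e^3\beta^2\nu_j\cdot2pr_j\le C\Lambda\beta^2p$.
- If all coordinates are pinned, their weight is at most $m'_j=e^3\beta^2\min\{2\Lambda\nu_j,\ r_jp^2/\varepsilon\}$. In the short case these sets are absent, and we put $m'_j=0$.

Bounding the minimum by the geometric mean gives $m'_j\le C\Lambda\beta^2p/\sqrt\varepsilon$. Also, $\sum_jm'_j\le C\Lambda^2\beta^2$. Thus $\overline m_j=C\Lambda\beta^2p+m'_j$ is at least $m_j$ and satisfies
$$
\sum_j\overline m_j^2\le C\Lambda^3\beta^4\left(p^2d+\mathbf 1_{\rm long}\,p/\sqrt\varepsilon\right).\tag{14}
$$

Define $\mu_j$ by giving $(z,T,j)$ mass $\nu(z)\beta^{|T|}/\overline m_j$ for $T\in\mathcal T_j(z)$, and placing the remaining mass on the null element. The mass of each triple is at most $\pi(z)/(\varepsilon p)$. There are at most $e^{C\Lambda^2}$ pairs $(T,j)$, so $\mathrm{KL}(\mu_j\|\mu_0)\le C\Lambda^2$.

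The $\mu_j$-average of $u_t$ is $X_{tj}/\overline m_j$. Lemma 4, (13) and (14) show that on $\Omega$,
$$
V\le V_0:=C\Lambda^7\beta^4\left(\frac{\ell p^2}{\varepsilon}+p^2d+\mathbf 1_{\rm long}\frac p{\sqrt\varepsilon}\right).
$$

***Step 5: conclusion of (i).*** The event $\{M=b\}\cap\Omega$ has probability at least $2^{-q-1}$. Conditioning (12) on it, applying Jensen's inequality and optimizing $\lambda$ gives
$$
E_0[N\mid M=b,\Omega]\le\sqrt{2(q+1)V_0}.
$$
We always have $|N|\le e^3\ell(1+k)\le C2^\Lambda$, so $\Omega^c$ contributes at most $C2^{-\Lambda}$ to (11). Hence $BV_0\ge c\Lambda^{-2}$, that is,
$$
c\Lambda^{-9}\le\beta^4B\left(\frac{\ell p^2}{\varepsilon}+p^2d+\mathbf 1_{\rm long}\frac p{\sqrt\varepsilon}\right).
$$
By (5), the middle term is at most half the left side. Therefore
$$
\varepsilon\le C\Lambda^9\ell\beta^4p^2B+C\Lambda^{18}\beta^8p^2B^2\mathbf 1_{\rm long}.
$$
Since $\mathbf 1_{\rm long}\le\Lambda^{10}\ell\beta^4$, this proves (i).

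***Step 6: proof of (ii).*** If $k=2$, then $\varphi_z\le2$ and there is nothing to prove. Otherwise, fix a probable $b$ and apply Lemma 3 to $\{z:R(z,b)>8e^3\}$.

If $A'$ were nonempty, (8) with $j_0=0$, summed over pinned subsets, would give $\|E_\nu\varphi_z\|_q\le4e^3$. Then (9) would give $E_\nu R(z,b)\le8e^3$, a contradiction. Thus $\Pr(R>8e^3)\le3\omega$. Since $ER^2\le(1+\beta^2)^k\le e^2$, Cauchy–Schwarz finishes the proof. ∎

### S4 Proof of Proposition 1

We remove probability mass whenever a likelihood ratio becomes large. Truncation of computation paths is familiar from Raz (2017); here it is applied separately on every dyadic interval.

For a dyadic interval $I\subset[n]$, let $K_I^z(a,b)$ be the probability of moving from state $a$ to state $b$ during $I$ under $P_z$. Define $K_I^0$ similarly under $P_0$. We construct matrices $\overline K_I^z$ and $\widetilde K_I^z$ recursively. For a singleton, put $\overline K_I^z=K_I^z$. For an interval with halves $I_1,I_2$, put $\overline K_I^z=\widetilde K_{I_1}^z\widetilde K_{I_2}^z$. In both cases, set
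$$
\widetilde K_I^z=\min\{\overline K_I^z,\ (1+1/\Lambda)K_I^0\}
$$
entrywise. Then $\widetilde K_I^z\le\overline K_I^z\le K_I^z$.

**Mass removed on one interval.** Fix $I$ and a starting state $a$, and relabel the times in $I$ as $1,\ldots,\ell$. Let $\mu_t^0$ be the law of the state under $P_0$.

For $0\le t<\ell$, split $[1,t]$ into maximal dyadic intervals, and let $\mu_t^z$ be row $a$ of the product of their matrices $\widetilde K^z$. Put $\mu_\ell^z=\overline K_I^z(a,\cdot)$. Each product has at most $\Lambda$ factors, so $\mu_t^z\le3\mu_t^0$ for $t<\ell$.

Passing from $t-1$ to $t$ appends a singleton and merges adjacent dyadic intervals. Truncation can only decrease entries, so $\mu_t^z\le\mu_{t-1}^zK_t^z$. Induction now gives
$$
\mu_\ell^z\le\mu_\ell^0+\sum_{t=1}^\ell\mu_{t-1}^z(K_t^z-K_t^0)K_{t+1}^0\cdots K_\ell^0.\tag{15}
$$
In Lemma 5, take $M=M_\ell$ and
$$
w_t(z)=\frac{\mu_{t-1}^z(M_{t-1})}{3\mu_{t-1}^0(M_{t-1})}\in[0,1].
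$$
Entry $b$ of the $t$th summand in (15) equals $E_0[3w_t(z)\{\varphi_z(\xi_t)-1\}\mathbf 1\{M=b\}]$. Thus
$$
\overline K_I^z(a,b)\le K_I^0(a,b)\{1+3f(z,b)\}.
$$
Mass is therefore removed at $b$ only if $f(z,b)>\delta$.

If $\ell\ge2$, then $\overline K_I^z\le4K_I^0$, and Lemma 5(i) bounds the removed mass. If $\ell=1$, the ratio $\overline K_I^z/K_I^0$ is the variable $R$ of Lemma 5. We then use (i) where $R\le8e^3$ and (ii) elsewhere. In either case,
$$
r_I:=\max_aE_\pi\sum_b(\overline K_I^z-\widetilde K_I^z)(a,b)\le C\Lambda^{28}|I|\gamma+C2^{-\Lambda}.
$$

**Total mass removed.** Let $\Delta_I=\max_aE_\pi\{1-\sum_b\widetilde K_I^z(a,b)\}$. The matrix $\widetilde K_{I_1}^z$ is bounded by $(1+1/\Lambda)K_{I_1}^0$, which does not depend on $z$. Hence
$$
\Delta_I\le\Delta_{I_1}+(1+1/\Lambda)\Delta_{I_2}+r_I,
$$
and $\Delta_I=r_I$ for singletons. There are fewer than $2n$ dyadic intervals, with total length at most $(\Lambda+1)n$. By (5),
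$$
\Delta_{[n]}\le3\sum_Ir_I\le C\Lambda^{29}n\gamma+C/d\le C/\Lambda+C/d.
$$
The final law under $P_z$ is thus a measure bounded by twice the null law, plus a remainder of average mass at most $\Delta_{[n]}$. This proves the proposition. ∎

### S5 Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Suppose $n<n_*/L^{41}$. We may assume $n\ge1$, since success without data is impossible. Pad the algorithm with idle steps to make $n$ a power of two, at most doubling it.

Take $\Lambda=\lceil5L\rceil$. Since $n\le2d^2/\theta^2$, we have $2^\Lambda\ge nd$. Enlarge the memory to $B'=B+\Lambda\le2\Lambda B$. Use Example 2 with sparsity $k'=k$ if $k\ge\Lambda^2$, and $k'=2$ otherwise. Then $k'\ge k/\Lambda^2$, $\beta^2\le4\theta/k'$ and $\beta^2p\le4\theta/d$. For these parameters,
$$
\gamma\le C\left(\frac{\theta^2B'}{d^2}+\frac{\theta^6B'^2}{k'^4d^2}\right)\le\frac{C\Lambda^{10}}{n_*},
\qquad
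\beta^4p^2dB'\le2\beta^2pB'\le CL^{-11}.
$$
Conditions (5) and (6) follow for large $d$.

Fix the random tape, and let $G_z$ be the set of states whose output succeeds for $v=z/\sqrt{k'}$. Every fixed unit vector $u$ has $E_\pi\langle u,v\rangle^2=1/d$. Markov's inequality gives $E_\pi P_0(M_n\in G_z)\le2/d$.

By Proposition 1, the average success probability is at most $C/\Lambda+C/d$. This holds for every tape, contradicting success probability $9/10$. ∎

**Proof of Theorem 4.** For the upper bound, scan all coordinate vectors against all coordinates with tolerance $\rho/3$. Keep the distinct pair with the largest estimate. The cycle counts in Section 2.1, with $h=O(L/\rho^2)$, give the stated sample size.

For the lower bound, one observation has Kullback–Leibler divergence at most $\rho^2$ from $P_0$. By Pinsker's inequality, the average success probability is at most $\binom d2^{-1}+\sqrt{n\rho^2/2}$. Hence $n\ge\rho^{-2}$.

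Set $k=2$ and $\theta=\rho/2$, so that $\beta^2=\rho$. If $\rho^2B>d/L^{12}$, then $n_*\le CL^{24}/\rho^2$, and the bound just proved suffices.

Otherwise, suppose $n<n_*/L^{41}$, and choose $\Lambda$ and $B'$ as in the preceding proof. The first condition in (5) holds as before. The second holds because $\beta^4p^2dB'=4\rho^2B'/d$, and (6) is automatic.

Let $G_z$ be the set of states that output $S(z)$. Proposition 1 bounds the average success probability by $C/\Lambda+C/d$. Half of the vectors $z$ give correlation $+\rho$, so a successful algorithm would have average success probability at least $9/20$. This contradiction proves the theorem. ∎

## References

Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. *COLT*.

Bourgain, J. (2014). An improved estimate in the restricted isometry problem. *Geometric Aspects of Functional Analysis*.

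Dagan, Y. and Shamir, O. (2018). Detecting correlations with little memory and communication. *COLT*.

Garg, S., Hastings, J., Pabbaraju, C. and Sharan, V. (2026). A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770.

Göös, M., Pitassi, T. and Watson, T. (2017). Query-to-communication lifting for BPP. *FOCS*.

Hardt, M. and Price, E. (2014). The noisy power method: a meta algorithm with applications. *NeurIPS*.

Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. *Journal of the American Statistical Association* 104.

Kumar, S. and Sarkar, P. (2024). Oja's algorithm for streaming sparse PCA. arXiv:2402.07240.

Kumar, S., Sarkar, P., Tian, K. and Zhang, P. (2026). Combinatorial sparse PCA beyond the spiked identity model. arXiv:2603.02607.

Langford, J., Seeger, M. and Megiddo, N. (2001). An improved predictive accuracy bound for averaging classifiers. *ICML*.

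O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Raz, R. (2017). A time-space lower bound for a large class of learning problems. *FOCS*.

Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. *Communications on Pure and Applied Mathematics* 61.

Shamir, O. (2014). Fundamental limits of online and distributed algorithms for statistical learning and estimation. *NeurIPS*.

Vu, V. Q., Cho, J., Lei, J. and Rohe, K. (2013). Fantope projection and selection: a near-optimal convex relaxation of sparse PCA. *NeurIPS*.

Vu, V. Q. and Lei, J. (2012). Minimax rates of estimation for sparse PCA in high dimensions. *AISTATS*.

Yang, W. and Xu, H. (2015). Streaming sparse principal component analysis. *ICML*.

Yang, Y. and Yao, F. (2026). Online sparse regression with expanding observables. arXiv:2606.00478.

Yuan, X.-T. and Zhang, T. (2013). Truncated power method for sparse eigenvalue problems. *Journal of Machine Learning Research* 14.
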